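\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,lmodern,parskip,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\barL}{\overline{\mathscr{L}}}
\newcommand{\barM}{\overline{\mathscr{M}}}
\newcommand{\wlc}{\widehat{\lambda}_{\mathsf{c}}}
\newcommand{\lc}{\lambda_{\mathsf{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
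\DeclareMathOperator{\vol}{vol}

\title{A short proof of subcritical annulus crossing\\ in spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jacob, Jahnel and L\"uchtrath proved that a stationary spatial random graph has a subcritical annulus-crossing phase if, uniformly over small intensities, distant local crossings decorrelate and long edges are rare. They also proved that there is no such phase if long edges persist at every intensity. We give a one-page proof under the same hypotheses. It rests on the observation that a vertex connected to a distant vertex produces a crossing of a small annulus around itself. Applied to one end of a long edge, this gives the second statement. Applied to both ends of a crossing, it gives a quadratic inequality of Gou\'er\'e's type, and with it the first.

\smallskip
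\noindent The same inequality yields their bound on the polynomial decay of the crossing probability. We also note that the two hypotheses are necessary for monotone graphs.

\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35}
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Continuum percolation deals with graphs whose vertices form a stationary point process of intensity $\lambda$ in $\R^d$. A basic question is whether all components are finite when $\lambda$ is small, that is, whether the critical percolation intensity $\lc$ is positive. For the Boolean model with balls of finite mean volume, Gou\'er\'e~\cite{Gou08} showed that it is, by proving that large annuli are unlikely to be crossed at small intensities. This stronger property has its own threshold $\wlc\le\lc$, the critical \emph{annulus-crossing} intensity. Precise information on the phase $\lambda<\wlc$ is available for several models~\cite{DRT20,GT19,JKLM25}.

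Gou\'er\'e extended his method to other point processes in~\cite{Gou09}. Jahnel and L\"uchtrath~\cite{JL23} adapted it to generalised weight-dependent random connection models, and Jacob~\cite{Jac23} obtained a criterion for these models directly in terms of long edges. The three authors then proved a general theorem~\cite[Theorem~1.6]{JJL}, which needs neither a Poisson vertex set nor monotonicity in $\lambda$. That theorem is the subject of this note.

The proof in~\cite{JJL}, like those of its precursors, follows the scheme of~\cite{Gou08}. Two concentric spheres are covered by small balls. A crossing without long edges is shown to visit both covers, and it is restarted from these visits to produce two local crossings. The resulting recursion is unrolled into a weighted sum of the errors from all earlier scales, and this sum is then estimated. The converse direction uses a separate lemma on long edges, and the rate of decay comes from an integral estimate.

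Our proof dispenses with the spheres, the intermediate visits and the summation. The two crossings at the smaller scale are found at the \emph{end vertices} of the given crossing. This takes only the triangle inequality and holds whatever the edge lengths are. The same observation, made at one end of an edge, proves the converse direction. Edge lengths enter the recursion only through a comparison of a crossing with its local version at a single scale. Finally, we never unroll the recursion: the upper limit $a$ of the crossing probabilities satisfies $a\le a/2$.

Part of the argument is inherited. The idea of bounding a crossing probability by the square of one at a smaller scale is Gou\'er\'e's, and so is the induction that keeps it below a small constant~\cite[Lemmas~3.3 and~3.7]{Gou08}. Our proof of the converse condenses the covering argument of~\cite[Lemma~1]{Jac23} and~\cite[Lemma~1.5]{JJL}. Bounding a connection by arm events at its two ends is a familiar device in Bernoulli percolation (see~\cite{Gri99} for background), and taking upper limits in a recursion is standard. Our contribution is to show that these two devices can replace most of the earlier proof. No result from the cited works is used.

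Section~\ref{sec:framework} sets up the framework, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} contains the proofs. We write $\sharp A$ for the number of elements of $A$, $|x|$ for the Euclidean norm, $B(x,r)$ for the open ball, and $B(r)=B(o,r)$ for the ball around the origin.

\subsection{Framework}\label{sec:framework}

We work in the setting of~\cite{JJL}. Let $d\ge1$. For each $\lambda>0$, let $\P_\lambda$ be the law of an undirected random graph $\scrG$ with the following properties.
\begin{description}
\item[(G1)] The vertex locations form a simple, locally finite point process on $\R^d$ whose intensity measure is $\lambda$ times the Lebesgue measure.
\item[(G2)] The law of $\scrG$ is invariant under all translations of $\R^d$.
\end{description}
The further assumption of finite degrees made in~\cite{JJL} will not be needed. Vertex marks play no role, so we identify a vertex with its location. We write $u\sim v$ if $u$ and $v$ share an edge, and $u\leftrightarrow v$ if they are joined by a path. For sets, $A\leftrightarrow A'$ means that some vertex in $A$ is joined to some vertex in $A'$. The lattice version of this setting is treated in Remark~\ref{rem:lattice}.

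\paragraph{Properties related to long-range effects.}
The \emph{annulus-crossing} event and its \emph{local} version are
\begin{align*}
\cE(z,r)&:=\big\{B(z,r)\leftrightarrow B(z,2r)^{\mathsf c}\big\},\\
\cG(z,r)&:=\big\{B(z,r)\leftrightarrow B(z,2r)^{\mathsf c}\text{ by a path with all vertices in }B(z,3r)\big\}.
\end{align*}
Thus $\cG(z,r)\subset\cE(z,r)$. We drop $z$ from the notation when $z=o$, and set
\[
\wlc:=\inf\Big\{\lambda>0\colon \limsup_{r\to\infty}\P_\lambda(\cE(r))>0\Big\}.
\]

\begin{definition}[Mixing]
Put $\kappa_\lambda(x,r):=\big|\Cov_\lambda(\1_{\cG(r)},\1_{\cG(rx,r)})\big|$. The \emph{uniform mixing} Property~$\barM_\lambda$ holds if, for each fixed $x$ with $|x|\ge10$,
\[
\lim_{r\to\infty}\,\sup_{\lambda'<\lambda}\kappa_{\lambda'}(x,r)=0.
\]
\end{definition}

\begin{definition}[Long edges]
For $r,c>0$, put
\[
\cL(r,c):=\{\exists\, u\sim v\colon |u|<r,\ |u-v|>cr\}.
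\]
Property~$\scrL_\lambda$ holds if $\P_\lambda(\cL(r,c))\to0$ as $r\to\infty$, for every $c>0$. Property~$\barL_\lambda$ holds if $\sup_{\lambda'\le\lambda}\P_{\lambda'}(\cL(r,c))\to0$ as $r\to\infty$, for every $c>0$.
\end{definition}

\subsection{Main results}\label{sec:results}

The first result is~\cite[Theorem~1.6]{JJL}. We include in the statement the uniformity in the intensity, which is implicit in the original proof.

\begin{theorem}[Existence of a subcritical annulus-crossing phase]\label{thm:main}~
\begin{enumerate}[(i)]
\item If $\barM_{\bar\lambda}$ and $\barL_{\bar\lambda}$ hold for some $\bar\lambda>0$, then $\wlc>0$. More precisely, there is $\lambda_0>0$ such that
\begin{equation}\label{eq:uniform}
\lim_{r\to\infty}\,\sup_{\lambda<\lambda_0}\P_\lambda(\cE(r))=0.
\end{equation}
\item If $\scrL_\lambda$ fails for every $\lambda>0$, then $\wlc=0$.
\end{enumerate}
\end{theorem}

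In this form, Part~(i) can be reversed. For models with independent vertices and edges, an equivalence was already obtained in~\cite[Theorem~1.7]{JJL}.

\begin{corollary}[Necessity of the hypotheses]\label{cor:converse}
The convergence~\eqref{eq:uniform} holds for some $\lambda_0>0$ if and only if $\barM_{\bar\lambda}$ and $\barL_{\bar\lambda}$ hold for some $\bar\lambda>0$. If $\P_\lambda(\cE(r))$ is non-decreasing in $\lambda$ for every $r$, then both conditions are equivalent to $\wlc>0$.
\end{corollary}

The inequality behind Theorem~\ref{thm:main} also gives the rate of decay of~\cite[Theorem~1.8]{JJL}.

\begin{theorem}[Polynomial decay]\label{thm:decay}
Let $0<\lambda<\wlc$ and $\xi,\zeta<0$. Suppose that
\[
\limsup_{r\to\infty}\frac{\log\kappa_\lambda(x,r)}{\log r}\le\xi\quad\text{for all }|x|\ge10,
\qquad\text{and}\qquad
\limsup_{r\to\infty}\frac{\log\P_\lambda(\cL(r,1))}{\log r}\le\zeta.
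\]
Then
\[
\limsup_{r\to\infty}\frac{\log\P_\lambda(\cE(r))}{\log r}\le\zeta\vee\xi.
\]
\end{theorem}

\paragraph{Relation to subcritical percolation.}
By (G1), an infinite component is unbounded, so its existence forces $\cE(r)$ for all large $r$. By Fatou's lemma, there is almost surely no infinite component when $\lambda<\wlc$. The hypotheses of Theorem~\ref{thm:main}~(i) therefore also give $\lc>0$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Every point of $\R^d$ lies within distance $1/2$ of the grid $\Lambda:=d^{-1/2}\Z^d$. Given a scale $r>0$ and a vertex $u$, we may thus choose $[u]\in\Lambda$ with $|u-r[u]|\le r/2$.

\begin{lemma}\label{lem:two}
Let $r>0$.
\begin{enumerate}[(a)]
\item If $u\leftrightarrow v$ and $|u-v|\ge3r$, then $\cE(r[u],r)$ occurs.
\item For all $z\in\R^d$ and $\lambda>0$, we have $\P_\lambda\big(\cE(z,r)\setminus\cG(z,r)\big)\le\P_\lambda(\cL(2r,1/2))$.
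\end{enumerate}
\end{lemma}

\begin{proof}
In~(a), $u$ lies in $B(r[u],r)$ and $v$ lies outside $B(r[u],2r)$. In~(b), we may take $z=o$ by (G2). Stop a crossing at its first vertex outside $B(2r)$. Unless $\cL(2r,1/2)$ occurs, its last edge has length at most $r$, so the stopped path lies in $B(3r)$ and realises $\cG(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part~(ii).} Let $t,c>0$ and take the scale $r=ct/3$. On $\cL(t,c)$, there is an edge $u\sim v$ with $|u|<t$ and $|u-v|>3r$. Then $[u]\in B(3/c+1)$, and $\cE(r[u],r)$ occurs by Lemma~\ref{lem:two}~(a). A union bound and (G2) give
\begin{equation}\label{eq:oneEnd}
\P_\lambda(\cL(t,c))\le\sharp\big(\Lambda\cap B(3/c+1)\big)\,\P_\lambda(\cE(ct/3)).
\end{equation}
Hence $\limsup_{r\to\infty}\P_\lambda(\cE(r))>0$ whenever $\scrL_\lambda$ fails, which proves Part~(ii).

\emph{Part~(i).} Let $\Pi$ be the finite set of pairs $(x,y)$ of points in $\Lambda\cap B(34)$ with $|x-y|\ge10$, and let $N=\sharp\Pi$. On $\cG(11r)$, there are vertices $u\leftrightarrow v$ in $B(33r)$ with $|u-v|>11r$. Then $([u],[v])\in\Pi$, and Lemma~\ref{lem:two}~(a), applied to both $u$ and $v$, shows that
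\[
\cG(11r)\subset\bigcup_{(x,y)\in\Pi}\cE(rx,r)\cap\cE(ry,r).
\]
By Lemma~\ref{lem:two}~(b), replacing both events $\cE$ by $\cG$ lowers the probability of such an intersection by at most $2\P_\lambda(\cL(2r,1/2))$. By (G2), the new intersection has probability at most $\P_\lambda(\cG(r))^2+\kappa_\lambda(y-x,r)$. So, for all $\lambda,r>0$,
\begin{equation}\label{eq:twoEnds}
\P_\lambda(\cG(11r))\le N\,\P_\lambda(\cG(r))^2+\eps_\lambda(r),
\end{equation}
where
\[
\eps_\lambda(r):=2N\,\P_\lambda(\cL(2r,1/2))+\sum_{(x,y)\in\Pi}\kappa_\lambda(y-x,r).
\]
The hypotheses give $\sup_{\lambda<\bar\lambda}\eps_\lambda(r)\to0$. Put $\delta=1/(2N)$ and choose $R>0$ such that this supremum is at most $\delta/2$ for all $r\ge R$. Then choose $\lambda_0\in(0,\bar\lambda)$ with $\lambda_0\vol(B(11R))\le\delta$, and set
\[
g(r):=\sup_{\lambda<\lambda_0}\P_\lambda(\cG(r)).
\]
Since $\cG(r)$ requires a vertex in $B(r)$, (G1) gives $g\le\delta$ on $(0,11R]$. If $r\ge R$ and $g(r)\le\delta$, then~\eqref{eq:twoEnds} gives $g(11r)\le N\delta^2+\delta/2=\delta$. Hence $g\le\delta$ everywhere. Letting $r\to\infty$ in~\eqref{eq:twoEnds}, we see that $a:=\limsup_{r\to\infty}g(r)$ satisfies
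\[
a\le Na^2\le N\delta a=a/2.
\]
Thus $a=0$, and~\eqref{eq:uniform} follows from Lemma~\ref{lem:two}~(b) and $\barL_{\bar\lambda}$.
\end{proof}

\begin{remark}\label{rem:lattice}
The paper~\cite{JJL} also allows vertex sets in $\Z^d$. There, $|\cdot|$ is the maximum norm, $\lambda$ is the probability that $o$ is a vertex, and (G2) is required for integer shifts only. Theorem~\ref{thm:main} follows in the same way if we take $\Lambda=\Z^d$, count lattice points in place of volume, and round the scale down so that all shifts $rx$ are integer.

In Part~(ii), take $r=\lfloor ct/3\rfloor$ for $t\ge3/c$. Then $3r\le ct<6r$, so~\eqref{eq:oneEnd} holds with $B(6/c+1)$ and $\cE(r)$ on the right. In Part~(i), take $r=\lfloor t/11\rfloor$ for $t\ge11$. Then $11r\le t<22r$, so the right-hand side of~\eqref{eq:twoEnds} bounds $\P_\lambda(\cG(t))$ once $B(34)$ is replaced by $B(67)$ in the definition of $\Pi$. With $R$ an integer, the rest of the proof is unchanged.
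\end{remark}

\subsection{Proofs of Corollary~\ref{cor:converse} and Theorem~\ref{thm:decay}}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
One implication is Theorem~\ref{thm:main}~(i). For the other, assume~\eqref{eq:uniform} and fix $\bar\lambda\in(0,\lambda_0)$. Then $\barL_{\bar\lambda}$ follows from~\eqref{eq:oneEnd}, and $\barM_{\bar\lambda}$ follows from $\kappa_\lambda(x,r)\le\P_\lambda(\cG(r))\le\P_\lambda(\cE(r))$. Finally, \eqref{eq:uniform} always implies $\wlc\ge\lambda_0$, and in the monotone case it holds for every $\lambda_0\in(0,\wlc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Fix $0<s<|\zeta\vee\xi|$. It suffices to show that $\P_\lambda(\cE(r))=O(r^{-s})$. The balls $B(rx,r)$ with $x\in\Lambda\cap B(3)$ cover $B(2r)$, so
\[
\P_\lambda(\cL(2r,1/2))\le\sharp\big(\Lambda\cap B(3)\big)\,\P_\lambda(\cL(r,1))=O(r^{-s}).
\]
Together with the assumption on $\kappa_\lambda$, this gives $\eps_\lambda(r)=O(r^{-s})$. Moreover, $\P_\lambda(\cG(r))\to0$ because $\lambda<\wlc$. Hence there are $R,C>0$ such that, for all $r\ge R$,
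\[
11^sN\,\P_\lambda(\cG(r))\le\tfrac12\qquad\text{and}\qquad(11r)^s\eps_\lambda(r)\le C.
\]
Put $h(r):=r^s\,\P_\lambda(\cG(r))$. Multiplying~\eqref{eq:twoEnds} by $(11r)^s$ yields $h(11r)\le h(r)/2+C$ for $r\ge R$. The bound $h\le(11R)^s\vee2C$ holds on $(0,11R]$ and is preserved by this inequality, so it holds everywhere. Lemma~\ref{lem:two}~(b) now gives $\P_\lambda(\cE(r))=O(r^{-s})$.
\end{proof}

\end{document}
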